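\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thm1}{Theorem}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{Surface Groups are Faithful in Low Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the representations of a closed orientable hyperbolic surface group into a complex semisimple group that kill a given nontrivial element have codimension at least the rank when $-1$ lies in the Weyl group, and at least half the rank in general. The first bound is sharp. It follows that, for every connected semisimple Lie group other than the real forms of $\mathrm{SL}_2$ and $\mathrm{SL}_3$, the faithful representations form a path connected set in each component of the smooth locus of the representation variety.
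\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a closed oriented surface of genus $g\geq 2$ and $\pi=\pi_1(\Sigma)$. In answer to a question of Goldman, DeBlois and Kent \cite{dk} showed that a generic representation of $\pi$ into $\mathrm{PSL}_2(\mathbb R)$ or $\mathrm{PSL}_2(\mathbb C)$ is faithful. The point is that killing a nontrivial element is a condition of codimension at least one. For these groups nothing better is true. The representations sending a nonseparating simple closed curve to an element of order three form a hypersurface, and in the real case this is a wall that no path of faithful representations can cross. We show that the walls disappear in larger groups, and for most simple groups we find the exact codimension at which faithfulness first fails.

For a complex semisimple Lie algebra of rank $r$, let $s$ be the number of orbits of the opposition involution on the simple roots. This number is additive over simple factors. It equals $r$ exactly when $-1$ lies in the Weyl group, as it does in types
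\[ A_1,\quad B_r,\quad C_r,\quad D_r\ (r \mbox{ even}),\quad E_7,\quad E_8,\quad F_4,\quad G_2. \]
It is $\lceil r/2\rceil$ in type $A_r$, it is $r-1$ in type $D_r$ with $r$ odd, and it is $4$ in type $E_6$. For a real Lie group, $s$ is computed from the complexified Lie algebra.

Given a connected semisimple real Lie group $G$, let $M(G)\subset\Hom(\pi,G)$ be the set of representations whose image has discrete centralizer. This is the \textit{smooth locus}, a manifold of dimension $(2g-1)\dim G$, see \cite{gold84}. Let $F(G)$ be the set of faithful representations in $M(G)$. We prove the following

\begin{thm}\label{main}
If $k<s$, then every continuous map $(D^k,\partial D^k)\to (M(G),F(G))$ is a uniform limit of continuous maps $D^k\to F(G)$ with the same boundary values. So the inclusion $F(G)\to M(G)$ is $(s-1)$--connected. In particular, unless the complexified Lie algebra of $G$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$, the faithful representations in each component of $M(G)$ form a dense path connected set.
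\end{thm}

\noindent This applies, for example, to $\mathrm{SO}(5)$, $\mathrm{Sp}_4(\mathbb R)$, $\mathrm{SL}_4(\mathbb R)$, and $\mathrm{PU}(3,1)$.

Theorem \ref{main} comes from a dimension bound that does not depend on the element being killed. For a complex semisimple group $G$, let $\chi\co G\to G\git G$ be the quotient by conjugation. It records the conjugacy class of the semisimple part of an element, and its target has dimension $r$.

\begin{thm}\label{tool}
Let $G$ be a connected complex semisimple group, and let $w\in\pi$ be nontrivial. Then every fiber of the map
\[ \Hom(\pi,G)\to G\git G,\qquad \rho\mapsto\chi(\rho(w)), \]
has dimension at most $(2g-1)\dim G-s$. In particular, so does the set of representations killing $w$.
\end{thm}

Since $\pi$ has a single relation, each irreducible component of $\Hom(\pi,G)$ has dimension at least $(2g-1)\dim G$. So the fibers have codimension at least $s$ in every component, whatever its topological type. No number larger than $r$ can replace $s$, even in the last sentence of the theorem. Indeed, let $\gamma$ be a nonseparating simple closed curve and let $t\in G$ be regular of finite order $n$. The fiber $\chi(\rho(\gamma))=\chi(t)$ is nonempty, has dimension at least $(2g-1)\dim G-r$, and consists of representations killing $\gamma^n$. Theorem \ref{tool} is therefore sharp whenever $-1$ lies in the Weyl group.

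For $G=\mathrm{PSL}_2(\mathbb C)$, Theorem \ref{tool} recovers the complex case of \cite{dk}. Breuillard, Gelander, Souto, and Storm \cite{bgss} later found dense surface subgroups in all connected semisimple Lie groups, and Kim, Koberda, and Mj \cite{kkm} extended the methods of \cite{dk} to other groups acting on the circle. These arguments, like Borel's theorem that word maps are dominant \cite{borel}, show that a subvariety is proper without estimating its codimension. Larsen and Shalev \cite{ls} bound the fibers of word maps, with an exponent that depends on the word. The types $A_r$, $D_{2k+1}$, and $E_6$ also appear as exceptions in the work of Gordeev, Kunyavski\u{\i}, and Plotkin on images of word maps \cite{gkp}.

As in \cite{dk}, which follows Shalen \cite{shal}, we bend a representation and examine the leading term of the image of $w$. Here, however, the representation to be bent is not ours to choose, as it lies in an unknown subvariety. We bend it along all the curves of a pants decomposition, using the twist deformations of \cite{gold86}, and go to infinity inside the subvariety. There are $s$ characters of $G$ that might then be unbounded at $w$. We show that each one that stays bounded costs a dimension, either in the direction of bending or in the position of certain flags. The use of flags invariant under boundary holonomy comes from Fock and Goncharov \cite{fg}.

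Section 2 contains the dimension counts for a single pair of pants, and sections 3 and 4 prove the two theorems. In section 5 we give a criterion for faithfulness in terms of the entry field. The last section describes what is left open.

\section{Pairs of Pants}

In this section $G$ is a complex simple group of adjoint type, with Lie algebra $\fg$, dimension $m$, and rank $r$. All the sets whose dimensions we estimate are constructible. Let $\cB$ be the variety of Borel subgroups and let $N=\dim\cB$, so that $m=2N+r$. The Lie algebras of a Borel subgroup $B_i$ and of its unipotent radical are written $\fb_i$ and $\fn_i$. They are orthogonal complements for the Killing form. The quotients $B/[B,B]$ are canonically identified with a single torus $T$, and we call the image in $T$ of an element of $B$ its \textit{diagonal part}. Centralizers are denoted by $Z(\cdot)$.

We use two standard facts, for which see \cite{stein}, Chapter 6 of \cite{hum}, and \cite{cm}.
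\begin{itemize}
\item[(A)] In a connected reductive group of rank $r$, the Borel subgroups containing an element $a$ form a variety of dimension $\frac12(\dim Z(a)-r)$. Likewise, if $\xi\in\fg$ has adjoint orbit $O$, the Borel subalgebras containing $\xi$ form a variety of dimension $N-\frac12\dim O$.
\item[(B)] Every nonzero adjoint orbit has dimension at least $2r$. Every fiber of $\fg\to\fg\git G\cong\mathbb C^r$, and in particular the nilpotent cone, is a finite union of orbits.
\end{itemize}

Let $\Delta$ be the set of simple roots, let $\alpha\mapsto\alpha^*$ be the opposition involution, and fix a set $\Delta_0\subset\Delta$ of representatives for its $s$ orbits. For $\alpha\in\Delta$, let $P_\alpha$ be the standard maximal parabolic subgroup omitting $\alpha$. Let $V_\alpha$ be an irreducible representation of $G$ whose highest weight is a positive multiple of the fundamental weight belonging to $\alpha$. A Borel subgroup $B$ preserves a unique line $\ell_\alpha(B)$ and a unique hyperplane $H_\alpha(B)$ in $V_\alpha$. The line depends only on the image of $B$ in $G/P_\alpha$, and the hyperplane only on its image in $G/P_{\alpha^*}$. Say that a triple $(B_1,B_2,B_3)$ \textit{fails at} $\alpha$ if $\ell_\alpha(B_i)\subset H_\alpha(B_j)$ for some $i\neq j$.

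\begin{lem}\label{fail}
Let $D\subset\Delta_0$. The triples that fail at every $\alpha\in D$ have codimension at least $|D|$ in $\cB^3$.
\end{lem}

\begin{proof}
We first prove the following

\begin{claim}
Let $\Theta\subset\Delta$, and let $Z\subset\cB$ be an irreducible closed subvariety that does not surject $G/P_\beta$ for any $\beta\in\Theta$. Then $Z$ has codimension at least $|\Theta|$.
\end{claim}

Let $j$ be the codimension of $Z$. The Schubert varieties form a basis of the homology of $\cB$, so $Z$ has nonzero intersection number with the Schubert variety $X_u$ of some Weyl group element $u$ of length $j$. Hence $Z$ meets every translate of $X_u$. If $j<|\Theta|$, a reduced word for $u$ omits the reflection in some $\beta\in\Theta$, and then $X_u$ lies in a fiber of $\cB\to G/P_\beta$. So $Z$ meets every fiber, a contradiction. This proves the claim.

Now choose, for each $\alpha\in D$, one of the incidences $\ell_\alpha(B_i)\subset H_\alpha(B_j)$. There are finitely many choices, and it suffices to treat each. For fixed $B_j$ the incidence confines $B_i$ to the preimage of a proper closed subset of $G/P_\alpha$, since $V_\alpha$ is irreducible. For fixed $B_i$ it confines $B_j$ to the preimage of a proper closed subset of $G/P_{\alpha^*}$. The sets $\{\alpha,\alpha^*\}$ for $\alpha\in D$ are disjoint. Suppose that $n$ of the chosen incidences involve only $B_1$ and $B_2$. By the claim, once $B_1$ is fixed, $B_2$ lies in a set of codimension at least $n$. Once both are fixed, $B_3$ lies in a set of codimension at least $|D|-n$.
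\end{proof}

The representation variety of a pair of pants is
\[ R=\{(a_1,a_2,a_3)\in G^3\ |\ a_1a_2a_3=1\}\cong G^2. \]
A \textit{framing} of a point of $R$ is a choice of Borel subgroups $B_i\ni a_i$. Let $\widetilde R$ be the variety of framed points. A framed point has a \textit{front triple} $(B_1,B_2,B_3)$ and a \textit{back triple} $(B_1,B_2,a_2B_3a_2^{-1})$. Call a triple of Borel subgroups \textit{degenerate} if the three Lie algebras have a nonzero vector in common. Call a point of $R$ \textit{good} if none of its framings has a degenerate back triple.

\begin{lem}\label{good}
The points of $R$ that are not good form a set of dimension at most $2m-r$. The map $\widetilde R\to\cB^3\times T^3$ recording the front triple and the diagonal parts, restricted to the framings of good points, has fibers of dimension at most $3N-m$.
\end{lem}

\begin{proof}
Fix a framed point. To first order in $\xi_1,\xi_2,\xi_3\in\fg$,
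\[ (a_1e^{\xi_1})(e^{\xi_2}a_2)(e^{\xi_3}a_3)=\exp\big(\Ad(a_1)(\xi_1+\xi_2+\Ad(a_2)\xi_3)\big). \]
Keeping the $B_i$ and the diagonal parts fixed means taking $\xi_i\in\fn_i$. The differential of the product then has corank $\dim(\fb_1\cap\fb_2\cap\Ad(a_2)\fb_3)$, which is zero at a good point. This gives the second statement. Keeping only the $B_i$ fixed means taking $\xi_i\in\fb_i$, and then the corank is
\[ k'=\dim(\fn_1\cap\fn_2\cap\Ad(a_2)\fn_3). \]
So at our point the fiber of $\widetilde R\to\cB^3$ has dimension at most $3(N+r)-m+k'$.

\begin{claim}
For $k\geq0$, the degenerate triples with $\dim(\fn_1\cap\fn_2\cap\fn_3)=k$ form a set of dimension at most $3N-r-k$.
\end{claim}

Let $O$ be a nonzero adjoint orbit. By (A) and (B), the variety of all $(\xi,B_1,B_2,B_3)$ with $\xi\in O\cap\fb_1\cap\fb_2\cap\fb_3$ has dimension
\[ \dim O+3\big(N-\tfrac12\dim O\big)=3N-\tfrac12\dim O\leq 3N-r. \]
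If $k>0$, take the union of these varieties over the finitely many nonzero nilpotent orbits. Its fiber over each triple in question has dimension $k$, and the claim follows. If $k=0$, then $B_1\cap B_2\cap B_3$ has positive dimension and no nontrivial unipotent elements, so it contains a nontrivial torus. We may then take $\xi$ to be the derivative of a cocharacter. Such elements lie in countably many orbits, and the claim follows again.

Now consider the framed points whose front or back triple is degenerate. Divide them into finitely many sets according to which triples are degenerate and to the values of $k'$ and $k=\dim(\fn_1\cap\fn_2\cap\fn_3)$. The involution
\[ (a_1,a_2,a_3;B_1,B_2,B_3)\mapsto(a_1^{-1},a_2^{-1},a_2a_1;B_1,B_2,a_2B_3a_2^{-1}) \]
of $\widetilde R$ exchanges front and back. So we need only treat a set on which $k\geq k'$ and the front triple is degenerate. Its dimension is at most
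\[ (3N-r-k)+\big(3(N+r)-m+k'\big)\leq 2m-r. \]
Projecting to $R$ gives the first statement.
\end{proof}

The estimate survives when the pair of pants is part of a closed surface.

\begin{lem}\label{closed}
Let $P\subset\Sigma$ be an embedded pair of pants with connected complement. The representations $\pi\to G$ whose restriction to $P$ is not good form a set of dimension at most $(2g-1)m-r$.
\end{lem}

\begin{proof}
We need an estimate for free groups.

\begin{claim}
For $n\geq2$ and $k\geq1$, the points of $G^n$ whose joint centralizer has dimension $k$ form a set of dimension at most $nm-r-k$.
\end{claim}

By (B), the union of the adjoint orbits of dimension $d$ has dimension at most $d+r$. So the pairs consisting of a vector $\xi\neq 0$ in such an orbit and a point of $Z(\xi)^n$ form a set of dimension at most $d+r+n(m-d)$. This is at most $nm-r$, as $d\geq 2r$. Over each point of $G^n$ in question there is a $k$--dimensional set of vectors $\xi$, which proves the claim.

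Let $Q$ be the closure of $\Sigma-P$, and take a basepoint in $P\cap Q$. The groups $\pi_1(P)$ and $\pi_1(Q)$ are free, of ranks $n_P=2$ and $n_Q=2g-2$. Given $\rho$, let $k_P$ and $k_Q$ be the dimensions of the centralizers of their images. The Zariski tangent space at $\rho$ to the fiber of the restriction $\Hom(\pi,G)\to\Hom(\pi_1(P),G)$ consists of $\Ad\rho$--cocycles vanishing on $\pi_1(P)$. These cocycles form the space
\[ H^1(\Sigma,P;\fg)\cong H^1(Q,\partial Q;\fg). \]
Since $Q$ is connected, $H^0(Q,\partial Q;\fg)=0$, and $H^2(Q,\partial Q;\fg)$ has dimension $k_Q$ by duality. Taking Euler characteristics, the fiber has dimension at most $(n_Q-1)m+k_Q$ at $\rho$. The same holds with $P$ and $Q$ exchanged.

Fix the values of $k_P$ and $k_Q$. If $k_P\geq k_Q$ and $k_P>0$, the claim shows that the corresponding representations form a set of dimension at most
\[ (n_Pm-r-k_P)+(n_Q-1)m+k_Q\leq(2g-1)m-r. \]
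The case $k_Q>k_P$ is symmetric. If $k_P=k_Q=0$, then by Lemma \ref{good} those whose restriction to $P$ is not good form a set of dimension at most $(2m-r)+(n_Q-1)m=(2g-1)m-r$.
\end{proof}

\section{Proof of Theorem \ref{tool}}

We begin by choosing a pants decomposition suited to $w$. A \textit{seam} of a pair of pants is a simple arc joining two different boundary components.

\begin{lem}\label{seam}
There is a pants decomposition of $\Sigma$ in which each pair of pants is embedded and has connected complement, and for which $w$ is freely homotopic to a loop that crosses the pants curves and is cut by them into seams.
\end{lem}

\begin{proof}
Start with a decomposition whose dual graph is a cycle of length $2g-2$ with opposite vertices joined. This graph has no loops and stays connected when a vertex is removed, which gives the first condition. It suffices to move $w$ into the desired position by a mapping class. Choose a hyperbolic metric and make the pants curves geodesic.

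Consider the measured laminations whose intersection numbers with the three boundary curves of each pair of pants satisfy the strict triangle inequalities. They form a nonempty open subset of the space of projective measured laminations. There is a pseudo-Anosov mapping class $\psi$ whose attracting lamination $\lambda$ cuts $\Sigma$ into ideal triangles \cite{masur}. The mapping class group acts minimally on projective measured laminations \cite{flp}, so after conjugating $\psi$ we may assume that $\lambda$ lies in our open set. Every half-leaf of $\lambda$ is dense in $\lambda$, so the pants curves cut the leaves transversely into compact simple arcs, and each isotopy class of arcs that occurs has positive measure. An arc with both ends on one boundary curve would violate a triangle inequality. So all of these arcs are seams.

Let $\omega_n$ be the closed geodesic representing $\psi^n(w)$. The intersection numbers $i(\omega_n,\lambda)=i(w,\psi^{-n}\lambda)$ tend to zero; see \cite{bon} for intersection numbers of curves that need not be simple. It follows that every limit of unit vectors tangent to the $\omega_n$, as $n\to\infty$, is tangent to $\lambda$. For otherwise the geodesic through the limit would cross $\lambda$ transversely, there being no complete geodesic in the interior of an ideal triangle. Infinitely many $\omega_n$ would then contain a short arc of definite transverse measure.

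A geodesic close enough to a compact segment of a leaf crosses the same lifts of pants curves in the universal cover. By compactness of $\lambda$, for large $n$ the geodesic $\omega_n$ crosses the pants curves, and each of its arcs is properly homotopic to a seam.
\end{proof}

We also need the basic structure theorem of tropical geometry, see \cite{bg} and Theorems 3.2.3 and 3.3.5 of \cite{ms}. We write $X_*(S)$ for the cocharacter lattice of a torus $S$.

\begin{thm1}[Bieri--Groves]
Let $C$ be an irreducible closed subvariety of dimension $f$ in a complex torus $S$. There is a nonempty finite union $\mathrm{Trop}(C)$ of $f$--dimensional rational polyhedral cones in $X_*(S)\otimes\mathbb R$ with the following property. Every rational point of $\mathrm{Trop}(C)$ has a positive multiple $\mu\in X_*(S)$ such that $C$ has a point over $\mathbb C(\!(\tau)\!)$ of the form $\mu(\tau^{-1})u(\tau)$, with $u\in S(\mathbb C[[\tau]])$.
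\end{thm1}

\begin{proof}[Proof of Theorem \ref{tool}]
The map from $\Hom(\pi,G)$ to the product of the representation varieties of the simple adjoint factors of $G$ has finite fibers, and the bound is additive. So we may assume that $G$ is simple and adjoint, and use the notation of section 2.

Take the decomposition of Lemma \ref{seam}, with its $v=2g-2$ pairs of pants. Embed the dual graph in $\Sigma$ so that it meets each pair of pants in a tripod. For an oriented edge $h$, let $\bar h$ be its reverse. A representation of the fundamental groupoid based at the vertices assigns two elements of $G$ to $h$. One is the holonomy $x_h$ along $h$. The other is the holonomy $a_h$ of the loop that follows $h$ to the boundary of its initial pair of pants, goes once around, and returns. The relations are
\[ x_{\bar h}=x_h^{-1},\qquad x_ha_{\bar h}x_h^{-1}=a_h^{-1},\qquad a_{h}a_{h'}a_{h''}=1, \]
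where $h,h',h''$ are the edges leaving a vertex, suitably ordered. The variety $X$ of these representations is isomorphic to $\Hom(\pi,G)\times G^{v-1}$. Each seam is isotopic to the union of two legs of a tripod, so the image of $w$ is conjugate to
\[ W=a_{h_1}^{n_1}x_{h_1}\,a_{h_2}^{n_2}x_{h_2}\cdots a_{h_l}^{n_l}x_{h_l}. \]
Here $l\geq1$, the $n_j$ are integers, and $\bar h_j$ and $h_{j+1}$ are \emph{distinct} edges leaving a common vertex, with indices taken modulo $l$.

Let $Y\subset X$ be an irreducible closed subvariety on which $\chi(W)$ is constant. Since $(2g-1)+(v-1)=2v$, we must show that
\[ \dim Y\leq 2vm-s. \]
We may assume that $\dim Y>2vm-r$. Let $p\co X\to R^v$ be the map that forgets the $x_h$, and let $Y_0$ be the closure of $p(Y)$.

Orient each edge of the graph once and for all. The letter $e$ will run over these $3g-3$ oriented edges. Given $D\subset\Delta_0$ and integers $0\leq d_e\leq r$, consider the points of $\widetilde R^v$ satisfying the following conditions.
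\begin{itemize}
\item[(i)] All $v$ underlying points of $R$ are good.
\item[(ii)] For every $\alpha\in D$, at least one of the $v$ front triples fails at $\alpha$.
\item[(iii)] For every $e$, the diagonal parts of $a_e$ and $a_{\bar e}^{-1}$ lie in one Weyl group orbit, and the roots trivial on the first of them span a space of dimension $d_e$.
\end{itemize}
By Lemma \ref{fail}, condition (ii) has codimension at least $|D|$ in $\cB^{3v}$. Condition (iii) has codimension at least $\sum(r+d_e)$ in $T^{3v}$. As $(3N+3r)+(3N-m)=2m$, Lemma \ref{good} shows that these points form a set of dimension at most $2vm-|D|-\sum(r+d_e)$. Given also integers $r\leq z_e\leq m$, let $E(D,d,z)$ be the set of points of $R^v$ that have a family of such framings of dimension at least $\sum(z_e-r)$. Then
\begin{equation}\label{E}
\dim E(D,d,z)\leq 2vm-|D|-\sum(d_e+z_e).
\end{equation}

There are finitely many sets $E(D,d,z)$. Using this and Lemma \ref{closed}, we may choose $y=(a_h,x_h)\in Y$ so that every pair of pants is good at $y$, and so that $p(y)$ lies in no $E(D,d,z)$ of dimension less than $\dim Y_0$.

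We now bend $y$. Let $L_e$ be the identity component of the centralizer of the semisimple part of $a_e$. It is a reductive group of rank $r$ containing $a_e$. Let $S_e$ be the identity component of its center, and put
\[ d_e=r-\dim S_e,\qquad z_e=\dim Z(a_e). \]
Thus $d_e$ is the dimension of the span of the roots trivial on the semisimple part of $a_e$. Replacing each $x_e$ by $t_ex_e$ identifies the fiber of $p$ through $y$ with the smooth variety $\prod Z(a_e)$, which contains the torus $S=\prod S_e$. The intersection of $Y$ with this fiber has dimension at least $\dim Y-\dim Y_0$ at $y$. So $Y\cap S$ has an irreducible component $C$ of dimension
\begin{equation}\label{f}
f\geq\dim Y-\dim Y_0+\sum(r-d_e-z_e).
\end{equation}

For $\nu\in X_*(S_e)\otimes\mathbb R$, let $\Theta(\nu)$ be the set of simple roots that do not vanish on the dominant conjugate of $\nu$. Fix a maximal torus containing $S_e$. Its roots vanishing on $\nu$ span a space of dimension $r-|\Theta(\nu)|$. So the points $(\nu_e)$ of $X_*(S)\otimes\mathbb R$ with $\sum|\Theta(\nu_e)|<f$ lie in finitely many subspaces of dimension less than $f$. By the Bieri--Groves theorem, $C$ therefore contains a formal arc
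\[ t_e(\tau)=\mu_e(\tau^{-1})u_e(\tau),\qquad \mu_e\in X_*(S_e),\quad u_e\in S_e(\mathbb C[[\tau]]), \]
for which the sets $\Theta_e=\Theta(\mu_e)$ satisfy
\begin{equation}\label{theta}
\sum|\Theta_e|\geq f.
\end{equation}
Let $D$ be the set of $\alpha\in\Delta_0$ such that $\alpha$ and $\alpha^*$ both lie in every $\Theta_e$. Each root missing from a $\Theta_e$ excludes just one element of $\Delta_0$, so
\begin{equation}\label{D}
|D|+\sum(r-|\Theta_e|)\geq s.
\end{equation}

\begin{claim}
The point $p(y)$ lies in $E(D,d,z)$.
\end{claim}

Let $Q_e^+$ and $Q_e^-$ be the parabolic subgroups whose Lie algebras are the sums of the nonnegative and of the nonpositive weight spaces of $\mu_e$. Their common Levi factor $Z(\mu_e)$ contains $L_e$, and hence contains $a_e$ and the identity component of $Z(a_e)$. Choose Borel subgroups $B_e^\pm\subset Q_e^\pm$ containing $a_e$. These correspond to Borel subgroups of $Z(\mu_e)$ containing $a_e$, so by (A) each may be chosen in a variety of dimension $\frac12(z_e-r)$. Put
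\[ B_e=B_e^+\ \ \mbox{and}\ \ B_{\bar e}=x_e^{-1}B_e^-x_e. \]
We obtain a family of framings $(B_h)$ of $p(y)$ of dimension $\sum(z_e-r)$. They all satisfy (i) and (iii), and it remains to check (ii).

Let $\alpha\in D$, and let everything act on $V_\alpha$. Every weight of $V_\alpha$ other than the highest is obtained from the highest by subtracting a sum of simple roots that includes $\alpha$. Since $\alpha\in\Theta_e$, the top weight space of $\mu_e$ is therefore a line, and its weight is positive. This line is preserved by $Q_e^+$, so it is $\ell_\alpha(B_e^+)$. The sum of the other weight spaces is preserved by $Q_e^-$, so it is $H_\alpha(B_e^-)$. Thus $t_e(\tau)$ has a pole at $\tau=0$ whose leading coefficient has image $\ell_\alpha(B_e^+)$ and kernel $H_\alpha(B_e^-)$. Since $\alpha^*\in\Theta_e$, the same argument in the dual representation shows that the bottom weight space is a line as well. So $t_e(\tau)^{-1}$ has a pole whose leading coefficient has image $\ell_\alpha(B_e^-)$ and kernel $H_\alpha(B_e^+)$.

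Along our arc, $x_e(\tau)=t_e(\tau)x_e$ and $x_{\bar e}(\tau)=x_e^{-1}t_e(\tau)^{-1}$. Also $a_h$ preserves $\ell_\alpha(B_h)$. Hence, for every oriented edge $h$ and every integer $n$, the operator $a_h^nx_h(\tau)$ has a pole whose leading coefficient has rank one, with image $\ell_\alpha(B_h)$ and kernel $H_\alpha(B_{\bar h})$. The product of the $l$ leading coefficients occurring in $W$ has nonzero trace unless
\[ \ell_\alpha(B_{h_{j+1}})\subset H_\alpha(B_{\bar h_j})\quad\mbox{for some } j \mbox{ modulo } l. \]
But the arc lies in $Y$, so the trace of $W(\tau)$ on $V_\alpha$ is constant and has no pole. Such a $j$ therefore exists. As $\bar h_j$ and $h_{j+1}$ are distinct edges leaving one vertex, the front triple there fails at $\alpha$. This proves the claim.

By the claim and the choice of $y$, the right side of (\ref{E}) bounds $\dim Y_0$. Combining this with (\ref{f}), (\ref{theta}), and (\ref{D}), we find
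\begin{eqnarray*}
\dim Y &\leq& f+\dim Y_0-\sum(r-d_e-z_e)\\
 &\leq& 2vm-|D|-\sum(r-|\Theta_e|)\\
 &\leq& 2vm-s,
\end{eqnarray*}
as required.
\end{proof}

\begin{remark}
Suppose that $G$ is simply connected and $s=r$. Then the map of Theorem \ref{tool} is flat. Indeed, the theorem shows that the scheme $\Hom(\pi,G)$ has dimension $(2g-1)\dim G$, so it is a local complete intersection. The target is an affine space, and all nonempty fibers have the expected dimension.
\end{remark}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Write $M=M(G)$. For nontrivial $w\in\pi$, let $Z_w$ be the closed set of $\rho\in M$ with $\Ad\rho(w)=1$. The group $\Ad(G)$ is open in the real points of a semisimple algebraic group, and $M\to M(\Ad(G))$ is a local diffeomorphism. The real points of a variety have real dimension at most its complex dimension. So by Theorem \ref{tool}, $Z_w$ is a countable union of submanifolds of $M$ of codimension at least $s$.

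Let $Z'_w\subset Z_w$ be the closed set of representations that kill $w$. Let $k<s$, and let $\phi\co D^k\to M$ take $\partial D^k$ into $F(G)$. Give $M$ a complete metric, and let $\Omega$ be the complete metric space of continuous maps $D^k\to M$ that agree with $\phi$ on $\partial D^k$. The maps that miss $Z'_w$ form an open subset $\Omega_w$.

This subset is dense. For if $\psi\in\Omega$, then $\psi^{-1}(Z'_w)$ is a compact subset of the interior of $D^k$. After an arbitrarily small perturbation supported in the interior, $\psi$ is smooth and transverse to the submanifolds making up $Z_w$ on a neighborhood of this compact set, and still misses $Z'_w$ outside that neighborhood. Since $k<s$, it then misses $Z'_w$ altogether.

By Baire's theorem, $\bigcap_{w\neq1}\Omega_w$ is dense in $\Omega$. Its elements are exactly the maps in $\Omega$ with image in $F(G)$, which proves the first statement. Maps in $\Omega$ close to $\phi$ are homotopic to $\phi$ relative to the boundary, so the inclusion is $(s-1)$--connected. The cases $k=0$ and $k=1$ give the last statement, as $s=1$ only for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$.
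\end{proof}

The following example shows that the range of Theorem \ref{main} cannot be improved for compact groups with $s=r$. Let $G$ be compact and simply connected, and let $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ be standard generators of $\pi$. The conjugacy classes of $G$ are parametrized by a Weyl alcove in $\mathbb R^r$. Let $q\co M(G)\to\mathbb R^r$ record the class of $\rho(\alpha_1)$.

Take a regular element $t_0$ of finite order in a maximal torus, and an element $n$ of the normalizer of that torus representing a Coxeter element. For $t$ in a small ball about $t_0$ in the torus, send $\alpha_1$ to $t$, send $\alpha_2$ to $n$, and send the other generators to the identity. A Coxeter element fixes no nonzero vector in the Lie algebra of the torus, so this defines a map $D^r\to M(G)$. Composed with $q$, it is a homeomorphism onto a neighborhood of the class $c$ of $t_0$.

Arguing as in the proof above, perturb the boundary sphere into $F(G)$. It remains null-homotopic in $M(G)$. Its image under $q$ still links $c$, while $q(F(G))$ misses $c$. So it is not null-homotopic in $F(G)$, and the inclusion is not $r$--connected.

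\section{Entry Fields}

The representations in \cite{dk} are built by adjoining a transcendental to the entry field. Theorem \ref{tool} determines how much transcendence forces a representation to be faithful. Let $G$ be a connected complex semisimple matrix group defined over $\mathbb Q$, of dimension $m$. The \textit{entry field} of $\rho\co\pi\to G$ is generated over $\mathbb Q$ by the entries of its image, and its \textit{trace field} by the traces of the elements $\Ad\rho(\gamma)$.

\begin{thm}\label{fields}
\begin{enumerate}
\item Faithful representations are dense in every irreducible subvariety of $\Hom(\pi,G)$ of dimension greater than $(2g-1)m-s$. So they are dense in every common level set of fewer than $s$ regular functions.
\item A representation whose entry field has transcendence degree greater than $(2g-1)m-s$ is faithful.
\item A representation with finite centralizer whose trace field has transcendence degree greater than $(2g-2)m-s$ is faithful.
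\end{enumerate}
\end{thm}

\begin{proof}
In the first case, Theorem \ref{tool} shows that each nontrivial element is killed only on a proper closed subvariety. This is nowhere dense in the classical topology, and Baire's theorem applies. Each component of a common level set of $j$ regular functions has dimension at least $(2g-1)m-j$, which gives the statement about level sets.

The variety of representations killing a nontrivial $w$ is defined over $\mathbb Q$. The coordinates of any of its points therefore generate a field whose transcendence degree is at most its dimension. This proves the second statement.

For the third, let $K$ and $L$ be the trace field and the entry field of $\rho$. Conjugate $\rho$ by an element of $G$ that is generic over $L$, and let $L'$ be the new entry field. The conjugacy class of $\rho$ has dimension $m$, so $LL'$ has transcendence degree $m$ over $L$. As $K\subset L\cap L'$, the field $L'$ has transcendence degree at least $m$ over $K$. Now apply the second statement.
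\end{proof}

For example, take any representation $\pi\to\mathrm{Sp}_{2r}(\mathbb C)$ and any $r-1$ elements of $\pi$. Then the representation can be made faithful by an arbitrarily small perturbation that changes none of the traces of those elements. This is false for $r$ elements, since the traces of $\gamma,\gamma^2,\dots,\gamma^r$ can force the image of $\gamma$ to have finite order.

\section{The Remaining Lie Groups}

For the simple groups of type $A_r$ with $r\geq2$, type $D_r$ with $r$ odd, and type $E_6$, we have shown only that the least codimension at which an element can be killed lies between $s$ and $r$. We do not know whether it equals $r$. In particular, for $\mathrm{SL}_3(\mathbb R)$, $\mathrm{SU}(3)$, and $\mathrm{PU}(2,1)$, Theorem \ref{main} gives density in the smooth locus but says nothing about paths.

The loss occurs because the incidences $\ell_\alpha(B)\subset H_\alpha(B')$ and $\ell_{\alpha^*}(B')\subset H_{\alpha^*}(B)$ are the same condition. If $w$ runs along a seam in both directions, this one condition cancels the leading terms of its traces on both $V_\alpha$ and $V_{\alpha^*}$. Closing the gap by this method would require control of the lower order terms.

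\end{document}
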